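\documentclass{article}

\usepackage{amsmath,amssymb}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{Int}}
\newenvironment{Proof}{\par\noindent Proof: }{\hfill$\Box$\par\medskip}

\begin{document}
\title{A short proof of the sharp energy-capacity inequality on convex symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\pi_1$-sensitive Hofer-Zehnder capacity of a subset of a convex symplectic manifold is at most its displacement energy. Sugimoto proved this by developing spectral invariants on such manifolds, extending Usher's theorem for closed manifolds. We prove the same statement by comparing one coefficient of two explicit Floer continuation maps. Displacement enters only through an elementary inequality for loops. The proof needs no spectral invariants, spectrality theorem, PSS-isomorphism or pair of pants product, and it includes the closed case.
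\end{abstract}

\section{Introduction}
An energy-capacity inequality says that a symplectically large set cannot be moved off itself by a Hamiltonian of small oscillation. Lalonde and McDuff showed that the Gromov width is at most twice the displacement energy on every symplectic manifold (\cite{LM}). The inequality considered here,
\begin{equation}\label{sharp}
\pi_1\textrm{-sensitive Hofer-Zehnder capacity}\le \textrm{displacement energy},
\end{equation}
has the optimal constant and also detects periodic orbits. On $\mathbb{R}^{2n}$ it is due to Hofer and Zehnder (\cite{HZ}). For symplectically aspherical manifolds, closed or convex, it was obtained with an additional factor $2$ in \cite{S,FS} and without that factor in \cite{FGS}. Usher proved it for all closed manifolds (\cite{U1}), and Sugimoto for all convex manifolds (\cite{Su}). Attaching a symplectic cap (\cite{CE}) reduces the convex case to the closed case for the ordinary Hofer-Zehnder capacity. This does not give (\ref{sharp}), because loops may become contractible when the cap is attached.

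The proof in \cite{Su} sets up the PSS-isomorphism, the pair of pants product and spectral invariants on manifolds with contact type boundary. It then proves the triangle inequality, which requires a comparison of different slopes at the boundary. It also relies on the spectrality theorem of \cite{U2} and on the approximation by slow, flat Morse functions in \cite{U1}.

In this paper we work directly with two continuation maps. Let $H$ be an autonomous Hamiltonian without fast contractible orbits, and let $K$ displace its support. We join a small Morse function to an approximation of $H$ by two homotopies. The first is linear, and exactly one of its cylinders contributes to the coefficient of the maximum point. By rotational symmetry, this coefficient does not depend on the homotopy. The second homotopy switches on $K$, slowly switches on $H$, and switches off $K$. Its cylinders can raise the action by at most $\|K\|$, up to a small error. One of them must reach the maximum point, so $\max H\le\|K\|$.

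Several ideas come from earlier work. The count for the linear homotopy follows Kerman-Lalonde \cite{KL} and Oh \cite[Section 4]{O2}. The use of rotational symmetry at the extremum is Oh's (\cite{O1,O2}). Composing the flow of $H$ with a displacing flow is the classical device of \cite{HZ,FGS}. Slow homotopies appear in \cite{O1} and, as a way to absorb error terms, in \cite{CF}. Flattening $H$ near its critical values is due to Schlenk \cite{Sc} and was refined in \cite{U1}.

The simplification comes from Lemmas \ref{loop} and \ref{slow}, whose direct estimate replaces the theory of spectral invariants, and from Lemma \ref{morse}, which replaces the approximation theorem. The Floer theory that we quote is collected in Theorem \ref{floer}. It consists of the constructions used to prove the Arnold conjecture over $\mathbb{Q}$. As in \cite{U1,Su}, these require virtual techniques, since no assumption is made on holomorphic spheres.

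\section{Main results}
Let $(M,\omega)$ be a symplectic manifold and put $S^1=\mathbb{R}/\mathbb{Z}$. Hamiltonians on $M$ have compact support in $\Int M$. Our sign convention is $\omega(X_{K_t},\cdot)=-dK_t$, and $\phi_K^t$ denotes the flow of $K:S^1\times M\to\mathbb{R}$. Hofer's norm and the displacement energy of $A\subset M$ are
\begin{gather*}
\|K\|=\int_0^1(\max K_t-\min K_t)\,dt,\\
e(A,M)=\inf\{\|K\| \mid \phi_K^1(A)\cap A=\emptyset\}.
\end{gather*}
Let $\mathcal{H}(A,M)$ be the set of autonomous Hamiltonians $H\ge0$ supported in $A$ which take each of the values $0$ and $\max H$ on some non-empty open set.

\begin{Def}
An autonomous Hamiltonian $H$ is HZ$^\circ$-admissible if every contractible orbit $\mathbb{R}/T\mathbb{Z}\to M$ of $X_H$ with $0<T<1$ is constant. The $\pi_1$-sensitive Hofer-Zehnder capacity is
\begin{equation*}
c_{HZ}^\circ(A,M)=\sup\{\max H\mid H\in\mathcal{H}(A,M)\textrm{ is HZ$^\circ$-admissible}\}.
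\end{equation*}
\end{Def}

\begin{Def}
A compact symplectic manifold has contact type boundary if, near its boundary, it carries an outward pointing vector field $X$ with $\mathcal{L}_X\omega=\omega$. The boundary may be empty. We call $(M,\omega)$ convex if it is exhausted by compact codimension $0$ submanifolds $M_1\subset M_2\subset\cdots$ with contact type boundary.
\end{Def}
As usual, exhaustion means that each compact subset of $\Int M$ lies in some $\Int M_N$.

\begin{Thm}[Sugimoto \cite{Su}]\label{main}
Every subset $A$ of a convex symplectic manifold $(M,\omega)$ satisfies
\begin{equation*}
c_{HZ}^\circ(A,M)\le e(A,M).
\end{equation*}
\end{Thm}

We prove it in the following form.

\begin{Thm}\label{compact}
Let $(W,\omega)$ be compact with contact type boundary. Let $H:W\to[0,\infty)$ and $K:S^1\times W\to\mathbb{R}$ be supported in $\Int W$. If $H$ is HZ$^\circ$-admissible on $W$ and $\phi_K^1(\supp H)\cap\supp H=\emptyset$, then $\max H\le\|K\|$.
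\end{Thm}

To deduce Theorem \ref{main}, let $H\in\mathcal{H}(A,M)$ be HZ$^\circ$-admissible and let $\phi_K^1$ displace $A$. Choose $W=M_N$ with both supports in its interior. A loop contractible in $W$ is contractible in $M$, so Theorem \ref{compact} applies. Now take the supremum over $H$ and the infimum over $K$.

\section{Floer complexes on symplectic manifolds with contact type boundaries}
This section fixes notation and states the standard results that we use. Let $U=(r_0,1]\times\partial W$ be a collar on which $\omega=d\lambda$, where $\lambda=r\alpha$ and $\alpha$ is a contact form on $\partial W$. Let $J$ be an $\omega$-compatible almost complex structure with $\lambda\circ J=dr$ on $U$. It will never depend on $s$ or $t$. Norms and gradients refer to the metric $\omega(\cdot,J\cdot)$.

Fix $a>0$ smaller than every period of the Reeb flow of $\alpha$. We consider Hamiltonians $F:S^1\times W\to\mathbb{R}$ which equal $a(1-r)$ on $U$. They have no $1$-periodic orbit in $U$. A \emph{homotopy} is a smooth family $\{F_s\}_{s\in\mathbb{R}}$ of such Hamiltonians, all with the same $a$, such that $F_s=F_\pm$ for $\pm s\gg0$. Its Floer equation is
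\begin{equation}\label{eq}
\partial_su+J(\partial_tu-X_{F_s})=0,\qquad u:\mathbb{R}\times S^1\to W .
\end{equation}

The usual maximum principle applies. On $u^{-1}(U)$ the function $\rho=r\circ u$ satisfies $\partial_s\rho=\lambda(\partial_tu)+a\rho$ and $\partial_t\rho=-\lambda(\partial_su)$, so
\begin{equation*}
\Delta\rho=\omega(\partial_su,\partial_tu)+a\,\partial_s\rho=|\partial_su|^2\ge0 .
\end{equation*}
Hence a solution connecting periodic orbits does not enter $U$. By the same computation, a $J$-holomorphic sphere meeting $U$ lies in $U$, and it is then constant because $\omega|_U$ is exact. Thus all curves below lie in the compact set $W\setminus U\subset\Int W$.

Call $F$ non-degenerate if its contractible $1$-periodic orbits are non-degenerate. A capped orbit $x=[\gamma,w]$ is a contractible $1$-periodic orbit $\gamma$ with a spanning disc $w$. Two discs are identified if $\omega$ and $c_1$ vanish on their difference. The action is
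\begin{equation*}
A_F(x)=-\int_{D^2}w^*\omega+\int_0^1F(t,\gamma(t))\,dt .
\end{equation*}
Let $CF(F)$ be the space of formal $\mathbb{Q}$-linear combinations of capped orbits with finitely many terms above each action level. We write $\langle c,y\rangle$ for the coefficient of $y$ in $c$. A critical point $q$ of an autonomous $F$ is regarded as a capped orbit by means of the constant disc, so that $A_F(q)=F(q)$.

For a fixed non-degenerate $F$, let $\overline{\mathcal{M}}(x,y)$ be the space of Floer trajectories from $x$ to $y$ modulo translation, compactified by breaking and sphere bubbling. For a homotopy with non-degenerate ends, let $\overline{\mathcal{N}}(x,y)$ be the similarly compactified space of solutions of (\ref{eq}). An element of $\overline{\mathcal{N}}(x,y)$ consists of one solution $u$ of (\ref{eq}), possibly together with Floer trajectories of $F_\pm$ and holomorphic spheres. It satisfies the energy identity
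\begin{equation}\label{energy}
A_{F_+}(y)-A_{F_-}(x)=\iint(\partial_sF_s)(t,u)\,ds\,dt-E(u)-E' .
\end{equation}
Here $E(u)=\iint|\partial_su|^2\,ds\,dt$, and $E'\ge0$ is the total energy of the other components. By stability, $E'=0$ only if there are no other components.

\begin{Thm}[\cite{FO,LT,Pa}]\label{floer}
For non-degenerate $F$, the virtual counts of the spaces $\overline{\mathcal{M}}(x,y)$ define, after auxiliary choices, a boundary operator $\partial$ on $CF(F)$. The following statements hold.
\begin{enumerate}
\item[(1)] Fix the choices for $F_-$ and $F_+$. Each homotopy defines a chain map $\Phi:CF(F_-)\to CF(F_+)$, and any two homotopies define chain homotopic maps. The coefficient $\langle\Phi x,y\rangle$ is $0$ if $\overline{\mathcal{N}}(x,y)$ is empty. It is $\pm1$ if $\overline{\mathcal{N}}(x,y)$ consists of a single cylinder, without other components, whose linearized operator is invertible.
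\item[(2)] Let $G$ be a Morse function with Morse-Smale gradient which is a positive multiple of $1-r$ on $U$. For all small $\epsilon>0$, the choices for $\epsilon G$ can be made so that $\partial$ acts on critical points as the Morse boundary operator.
\item[(3)] Let $F$ be an autonomous Morse function with Morse-Smale gradient. Assume that its contractible $1$-periodic orbits are constant and that its Hessians at critical points have norm less than $2\pi$. Then $S^1$ acts on $\overline{\mathcal{M}}(x,y)$ by rotating $t$, and the choices can be made so that $\langle\partial x,y\rangle=0$ whenever this action has no fixed point.
\end{enumerate}
\end{Thm}

\begin{Rem}
{\rm For (1) and (2), see \cite[Sections 20 and 22]{FO} or \cite[Section 10]{Pa}. Statement (3) is the localization principle by which (2) is proved there: without fixed points, a space of virtual dimension $0$ has a quotient of virtual dimension $-1$. For functions which are not small, see \cite[Section 5]{O2} and the proof of \cite[Theorem 5.6]{U3}. These references treat closed manifolds. Their constructions involve only a neighborhood of the images of the curves, so by the maximum principle they apply to $W$ unchanged. The same passage is made in \cite[Sections 3 and 6]{Su}; see also \cite{Pi} for the construction of \cite{Pa} on convex domains.}
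\end{Rem}

\section{An adapted Morse function}
From now on, $W$, $H$ and $K$ are as in Theorem \ref{compact}. We may assume that $\max H>0$, and we fix $0<\delta<\max H$. The next lemma replaces $H$ by a monotone function of a Morse function.

\begin{Lem}\label{morse}
There are a collar $U$ disjoint from the supports of $H$ and $K$, a smooth function $h\ge0$ and a Morse function $G$ on $W$ with the following properties.
\begin{enumerate}
\item[(a)] $\supp h\subset\supp H$ and $\max h>\max H-\delta$.
\item[(b)] $G=b(1-r)$ on $U$ for some $b>0$.
\item[(c)] $h=f\circ G$ for a smooth non-decreasing function $f$, and $h$ is constant near each critical point of $G$.
\item[(d)] For all small $\epsilon>0$, the contractible $1$-periodic orbits of $\epsilon G$ and of $\epsilon G+h$ are constant.
\end{enumerate}
\end{Lem}

\begin{Proof}
By Sard's theorem, the regular values of $H$ in $(0,\max H)$ form an open set $R$ of full measure. Choose a smooth $\chi:\mathbb{R}\to[0,1)$ with compact support in $R$ and $\int\chi>\max H-\delta$. Put $f(c)=\int_0^c\chi$ and $h=f\circ H$. Then (a) holds.

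Choose $\eta>0$ so that the closed $\eta$-neighborhood $I$ of $\supp\chi$ lies in $R$, and put $Z=H^{-1}(I)$. Add to $H$ a small function which is supported away from $\supp H$ and equals $b(1-r)$ on a thin collar $U$. The sum has no critical point on the compact set $Z\cup\overline{U}$, so a small perturbation supported away from this set makes it Morse. We obtain a Morse function $G$ satisfying (b), with $G=H$ near $Z$ and $|G-H|<\eta$ everywhere.

If $x\notin Z$, the closed segment between $H(x)$ and $G(x)$ misses $\supp\chi$. Hence $f\circ G=f\circ H=h$ on all of $W$, and $\chi\circ G=0$ on the open set $W\setminus Z$. This set contains all critical points of $G$, which proves (c).

Finally,
\begin{equation*}
X_{\epsilon G+h}=(\epsilon+\chi\circ G)X_G ,
\end{equation*}
and $G$ is constant along the orbits of this field. So a $1$-periodic orbit is a rescaled orbit of $X_G$ with period $T=\epsilon+\chi(G)$. If $\chi(G)>0$, the orbit lies in $Z$, where $X_G=X_H$. For $\epsilon<1-\max\chi$ we have $T<1$, so such an orbit is not contractible. If $\chi(G)=0$, then $T=\epsilon$. The periods of the non-constant closed orbits of a smooth vector field on a compact manifold have a positive lower bound (\cite{Y}), so the orbit is constant when $\epsilon$ is small. This last argument also covers $\epsilon G$.
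\end{Proof}

We fix $U$, $h$ and $G$. We also fix $J$ as in Section 3 so that $\nabla G$ is Morse-Smale. Gradient lines between critical points avoid $\overline{U}$, so a generic choice of $J$ outside $\overline{U}$ achieves this (\cite[Section 8]{SZ}).

\section{Displacement and a slow homotopy}
Reparametrizing time changes neither $\phi_K^1$ nor $\|K\|$, so we may assume that $K_t=0$ for $t$ near $0$ and $1$. For $\sigma\in[0,1]$, define
\begin{equation*}
P_t^\sigma=\sigma h+K_t\circ\phi_h^{-\sigma t}\qquad(0\le t\le1).
\end{equation*}
This is a smooth function on $S^1\times W$ which vanishes on $U$. Its flow is $\psi_\sigma^t=\phi_h^{\sigma t}\circ\phi_K^t$. The following lemma is the only place where we use displacement.

\begin{Lem}\label{loop}
There is a constant $C>0$ such that, for every $\sigma\in[0,1]$ and every smooth loop $\gamma:S^1\to W$,
\begin{equation*}
\int_0^1(\partial_\sigma P_t^\sigma)(\gamma(t))\,dt\le C\int_0^1|\dot\gamma-X_{P_t^\sigma}(\gamma)|\,dt .
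\end{equation*}
\end{Lem}

\begin{Proof}
Put $v=\dot\gamma-X_{P_t^\sigma}(\gamma)$. The flow of $h$ preserves both $X_h$ and $h$, so
\begin{equation*}
\partial_\sigma P_t^\sigma=h-t\,dP_t^\sigma(X_h)=h+t\,dh(X_{P_t^\sigma}).
\end{equation*}
Along $\gamma$ this equals $\frac{d}{dt}\bigl(t\,h(\gamma(t))\bigr)-t\,dh(v)$. Therefore
\begin{equation}\label{parts}
\int_0^1(\partial_\sigma P_t^\sigma)(\gamma(t))\,dt\le h(\gamma(1))+\max|dh|\int_0^1|v|\,dt .
\end{equation}

It remains to bound $h(\gamma(1))$. Put $S=\supp h$. The compact sets $S$ and $(\phi_K^1)^{-1}(S)$ are disjoint, so there is $\ell>0$ such that every path joining them has length at least $\ell$. Let $B$ bound the derivatives of the maps $(\psi_\sigma^t)^{-1}$ for $\sigma,t\in[0,1]$. The path $t\mapsto(\psi_\sigma^t)^{-1}(\gamma(t))$ has velocity $d(\psi_\sigma^t)^{-1}(v)$, so its length is at most $B\int|v|$. If $\gamma(0)=\gamma(1)$ lies in $S$, this path joins $S$ to $(\phi_K^1)^{-1}(S)$, because $\phi_h^{-\sigma}$ preserves $S$. Otherwise $h(\gamma(1))=0$. In both cases
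\begin{equation*}
h(\gamma(1))\le\frac{B\max h}{\ell}\int_0^1|v|\,dt .
\end{equation*}
Together with (\ref{parts}), this proves the lemma.
\end{Proof}

Choose a smooth function $\beta:\mathbb{R}\to[0,1]$, equal to $0$ for $s\ll0$ and to $1$ for $s\gg0$, such that
\begin{equation*}
0\le\beta'\le4\delta/C^2 .
\end{equation*}
Choose a smooth compactly supported $\kappa:\mathbb{R}\to[0,1]$ which rises monotonically to $1$, stays equal to $1$ on an interval containing $\supp\beta'$, and then falls monotonically to $0$. We define two homotopies from $F_-=\epsilon G$ to $F_+=\epsilon G+h$:
\begin{align*}
F_s^0&=\epsilon G+\beta(s)h,\\
F_s^1&=\epsilon G+\beta(s)h+\kappa(s)\,K_t\circ\phi_h^{-\beta(s)t}.
\end{align*}
Both equal $\epsilon b(1-r)$ on $U$.

\begin{Lem}\label{slow}
If $\epsilon C\max|X_G|\le\delta$, then every solution $u$ of (\ref{eq}) for the homotopy $F_s^1$ satisfies
\begin{equation*}
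\iint(\partial_sF_s^1)(t,u)\,ds\,dt\le\|K\|+E(u)+2\delta .
\end{equation*}
\end{Lem}

\begin{Proof}
Since $\kappa=1$ wherever $\beta'\neq0$, we have
\begin{equation*}
\partial_sF_s^1=\kappa'(s)\,K_t\circ\phi_h^{-\beta(s)t}+\beta'(s)\,\partial_\sigma P_t^\sigma\big|_{\sigma=\beta(s)} .
\end{equation*}
The positive and negative parts of $\kappa'$ both have integral $1$. So the first term contributes at most $\int_0^1(\max K_t-\min K_t)\,dt=\|K\|$.

Where $\beta'(s)\neq0$, equation (\ref{eq}) reads
\begin{equation*}
\partial_tu-X_{P_t^{\beta(s)}}(u)=J\partial_su+\epsilon X_G(u).
\end{equation*}
By Lemma \ref{loop} for the loops $u(s,\cdot)$, the second term contributes at most
\begin{align*}
\iint C\beta'\bigl(|\partial_su|+\epsilon\max|X_G|\bigr)\,ds\,dt
&\le\iint\Bigl(|\partial_su|^2+\frac{C^2}{4}(\beta')^2+\delta\beta'\Bigr)\,ds\,dt\\
&\le E(u)+2\delta .
\end{align*}
The last step uses $C^2\beta'\le4\delta$ and $\int\beta'\,ds=1$.
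\end{Proof}

\section{Proof of the sharp energy-capacity inequality}
We now prove Theorem \ref{compact}. Choose $\epsilon>0$ so small that
\begin{itemize}
\item $a=\epsilon b$ is smaller than every Reeb period,
\item the Hessians of $\epsilon G$ at its critical points have norm less than $2\pi$,
\item Theorem \ref{floer} (2), Lemma \ref{morse} (d) and Lemma \ref{slow} apply.
\end{itemize}
We have $\nabla F_+=(\epsilon+f'\circ G)\nabla G$, and $F_+-F_-$ is constant near each critical point. So $F_+$ has the same critical points, Hessians and unparametrized gradient lines as $F_-$. Hence $F_\pm$ are non-degenerate, and $F_+$ satisfies the hypotheses of Theorem \ref{floer} (3). We choose the boundary operator of $F_-$ as in Theorem \ref{floer} (2) and that of $F_+$ as in Theorem \ref{floer} (3). Let
\begin{equation*}
\Phi^0,\Phi^1:CF(F_-)\longrightarrow CF(F_+)
\end{equation*}
be the chain maps of $F_s^0$ and $F_s^1$, and let $\overline{\mathcal{N}}^0$ and $\overline{\mathcal{N}}^1$ be their moduli spaces.

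Let $z\in CF(F_-)$ be the sum of the local maxima of $G$, with their descending manifolds oriented like $W$. This is a Morse cycle. Indeed, $\nabla G$ points inward along $\partial W$, so the two ascending lines from a critical point of index $\dim W-1$ both reach local maxima, and they have opposite signs. Thus $\partial z=0$.

Let $p$ be a global maximum point of $G$. By Lemma \ref{morse} (b) and (c), it is an interior point and it also maximizes $h$ and $F_+$. For every local maximum $q$ of $G$,
\begin{equation}\label{gap}
A_{F_+}(p)-A_{F_-}(q)=\max h+\epsilon(G(p)-G(q))\ge\max h .
\end{equation}

\begin{Lem}\label{count}
$\langle\Phi^1z,p\rangle=\langle\Phi^0z,p\rangle=\pm1$.
\end{Lem}

\begin{Proof}
Consider an element of $\overline{\mathcal{N}}^0(q,p)$, where $q$ is a local maximum. Since $\iint\beta'h(u)\,ds\,dt\le\max h$, the relations (\ref{energy}) and (\ref{gap}) force $E(u)=E'=0$. So $q=p$, and the element is the constant cylinder at $p$. This cylinder is a solution, and since $h$ is constant near $p$, its linearized operator is
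\begin{equation*}
\partial_s+J\partial_t+\epsilon\nabla^2G(p).
\end{equation*}
This operator is invertible, because the self-adjoint operator $J\partial_t+\epsilon\nabla^2G(p)$ on $S^1$ is invertible and independent of $s$. By Theorem \ref{floer} (1), $\langle\Phi^0z,p\rangle=\pm1$.

Next, let $x$ be any capped orbit of $F_+$, and suppose that an element of $\overline{\mathcal{M}}(x,p)$ is fixed by all rotations. It has no bubbles, since a non-empty finite set of attaching points is not rotation invariant, even up to translation in $s$. Each of its cylinders is then non-constant and is preserved by rotations up to translation. The translation is trivial because the action decreases strictly in $s$. So the element is a broken negative gradient line of $F_+$ ending at $p$, which is impossible because $p$ is a maximum point.

By Theorem \ref{floer} (3), it follows that $\langle\partial c,p\rangle=0$ for all $c\in CF(F_+)$. Since $z$ is a cycle, $\Phi^1z-\Phi^0z$ is a boundary by Theorem \ref{floer} (1). Hence the two coefficients agree.
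\end{Proof}

By Lemma \ref{count}, the space $\overline{\mathcal{N}}^1(q,p)$ is non-empty for some local maximum $q$. Applying (\ref{gap}), (\ref{energy}) and Lemma \ref{slow} to one of its elements, we get
\begin{equation*}
\max H-\delta<\max h\le A_{F_+}(p)-A_{F_-}(q)\le\|K\|+2\delta .
\end{equation*}
Since $\delta$ can be arbitrarily small, $\max H\le\|K\|$. This proves Theorem \ref{compact}, and with it Theorem \ref{main}. \hfill$\Box$

\end{document}
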